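\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Syl}{Syl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cF}{\mathcal F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bL}{\mathbf L}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\simc}{\mathrm{sc}}

\begin{document}

\title[Generalised fusion systems of unipotent blocks]{A direct proof that generalised fusion systems of unipotent blocks are non-exotic}
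\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Serwene's extension of Cabanes' Theorem on the non-exoticity of fusion systems of unipotent blocks. It needs neither the parametrisation of these blocks by $e$-cuspidal pairs nor a Fong Reduction. It applies to all primes $p\geq 5$ and realises the fusion system by a subgroup of the given group.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is a prime, $k$ is an algebraically closed field of characteristic $p$, and fusion systems are saturated. A fusion system on a finite $p$-group $P$ is realisable when it is induced by conjugation in a finite group with Sylow $p$-subgroup $P$, and exotic when there is no such group. Each block of a finite group algebra has a fusion system, and the principal blocks yield exactly the realisable ones. It is expected that no block has an exotic fusion system, see \cite[Part IV, 7.1]{AKO}, and \cite{LL} for recent work. To make normal subgroups available in the study of this problem, Kessar and Stancu \cite{KS} introduced a wider class of fusion systems. The Brauer pairs involved are recalled in Section \ref{notation}.

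\begin{defi}\label{gen}
Let $G\unlhd H$ be finite groups, $b$ an $H$-stable block of $kG$ and $(P,e_P)$ a maximal $(b,H)$-Brauer pair. The \textbf{generalised block fusion system} $\cF_{(P,e_P)}(H,G,b)$ has the subgroups of $P$ as objects. Its morphisms $Q\to R$ are the conjugation maps by elements $h\in H$ with ${}^h(Q,e_Q)\leq(R,e_R)$.
\end{defi}

The ordinary fusion system of $b$ is the case $H=G$. Serwene strengthened the expectation above as follows.

\begin{conj}[{\cite[Conjecture 1.4]{Se}}]\label{conj}
No generalised block fusion system is exotic.
\end{conj}

For unipotent blocks of finite reductive groups in non-defining characteristic $p\geq7$, Cabanes \cite[Theorem 7.11]{Ca} settled the case $H=G$, building on his work with Enguehard \cite{CE92,CE94}. Serwene's paper culminates in an extension of this result to certain overgroups of index prime to $p$ \cite[Theorem 1.8]{Se}. We prove his theorem in the following form.

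\begin{theorem}\label{main}
Let $\bX$ be a linear algebraic group with a Frobenius endomorphism $F$ defining an $\mathbb F_q$-structure, let $\bG\leq\bX$ be $F$-stable, connected and reductive, and let $\bG^F\leq H\leq N_{\bX}(\bG)^F$. Assume that $p\geq5$ and that $p$ does not divide $|H:\bG^F|$. Let $b$ be an $H$-stable unipotent block of $k\bG^F$ with maximal $(b,H)$-Brauer pair $(P,e_P)$. Then there is a subgroup $H_0\leq H$ with $P\in\Syl_p(H_0)$ and
\[
\cF_{(P,e_P)}(H,\bG^F,b)=\cF_P(H_0).
\]
In particular, this fusion system is non-exotic.
\end{theorem}

Serwene's theorem is the case where $p\geq7$, $\bG$ is a Levi subgroup of a connected reductive group $\bX$, and $H=\mathbf N^F$ for an $F$-stable $\mathbf N\leq N_{\bX}(\bG)$. We allow $p$ to divide $q$.

The proof rests on two extremal choices. We pass to the centraliser of a subgroup of $Z(P)$ which is as large as possible, and there we take a unipotent character which is non-trivial on as few components as possible. Let $\bS$ be the product of those components. The restrictions of this one character determine the blocks $e_Q$ for all centric subgroups $Q$. It follows that the fusion system is induced by a group normalising $\bS$. The Frattini argument and the Schur--Zassenhaus Theorem then give $H_0=C_{\bG^F}(\bS)U$ for a $p'$-group $U$.

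The idea of controlling fusion by the stabiliser of a semisimple subgroup and a unipotent character is due to Cabanes and Enguehard, and is also used by Serwene. So is the device of descending to centralisers while treating separately the linear and unitary components \cite{CE92,CE94}. What we contribute is a direct construction of the subgroup and the character, and the elementary passage from their stabiliser to $H_0$.

Section \ref{notation} fixes notation and Section \ref{lemmas} contains two lemmas on finite groups. In Section \ref{proof} we prove Theorem \ref{main} and compare the argument with the earlier ones. The three reduction theorems of \cite{Se} play no part in it. For completeness, Section \ref{reductions} gives short proofs of these as well.

\section{Notation and Terminology}\label{notation}

\subsection{Fusion systems}
If $P$ is any $p$-subgroup of a finite group $K$, then $\cF_P(K)$ denotes the category of subgroups of $P$ and maps induced by conjugation in $K$. It is a fusion system when $P\in\Syl_p(K)$.

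Let $\cF$ be a fusion system on $P$. Saturation implies that $\Out_{\cF}(P)$ is a $p'$-group. A subgroup $Q\leq P$ is \textbf{$\cF$-centric} if $C_P(Q')\leq Q'$ for every $\cF$-conjugate $Q'$ of $Q$. Such a subgroup contains $Z(P)$, and is centric in every subsystem of $\cF$ on $P$. By Alperin's Fusion Theorem \cite[Part I, Theorem 3.5]{AKO}, $\cF$ is generated by the automorphism groups of its centric subgroups.

\subsection{Generalised block fusion systems}
By a block we mean a block idempotent. Let $G\unlhd H$ and let $b$ be an $H$-stable block of $kG$. For a $p$-subgroup $Q$ of $H$, the Brauer homomorphism $\Br_Q\colon(kG)^Q\to kC_G(Q)$ deletes the terms outside $C_G(Q)$. A \textbf{$(b,H)$-Brauer pair} is a pair $(Q,e)$ in which $e$ is a block of $kC_G(Q)$ with $\Br_Q(b)e\neq0$. We write $(Q,e)\unlhd(R,f)$ if $Q\unlhd R$, $e$ is $R$-stable and $\Br_R(e)f\neq0$. The transitive closure of this relation is denoted by $\leq$.

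All maximal pairs are $H$-conjugate. Given a maximal pair $(P,e_P)$, each $Q\leq P$ has a unique block $e_Q$ with $(Q,e_Q)\leq(P,e_P)$, see \cite[Theorems 1.8 and 1.14]{BP}. The category $\cF=\cF_{(P,e_P)}(H,G,b)$ is a fusion system \cite[Theorem 3.4]{KS}, and $\Aut_{\cF}(Q)$ is the image of $N_H(Q,e_Q)$ in $\Aut(Q)$.

Suppose now that $p$ does not divide $|H:G|$. All $p$-subgroups of $H$ then lie in $G$, so the pairs above are the ordinary $b$-Brauer pairs, $P$ is a defect group of $b$, and $\cF$ contains the fusion system of $b$. If $Q$ is fully centralised in the latter, then $C_P(Q)$ is a defect group of $e_Q$ \cite[Proposition 8.5.3]{Li}. We use two special cases.
\begin{enumerate}
\item[(B1)] If $Z\leq Z(P)$, then $(P,e_P)$ is a maximal $e_Z$-Brauer pair of $C_G(Z)$. For $Z\leq Q\leq P$, the block $e_Q$ is the same whether computed in $G$ or in $C_G(Z)$.
\item[(B2)] If $Q$ is $\cF$-centric, then $e_Q$ has the central defect group $Z(Q)$. Hence exactly one irreducible character of $e_Q$ has $Z(Q)$ in its kernel \cite[Theorem 9.12]{Na}.
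\end{enumerate}

\section{Two lemmas on finite groups}\label{lemmas}

The first lemma is in the spirit of Brauer's Third Main Theorem, which concerns the case $\chi=1$.

\begin{lemma}\label{pairs}
Let $M$ be a finite group and let $\chi\in\Irr(M)$ lie in a block $e$ with maximal Brauer pair $(P,e_P)$. Suppose that $A$ and $T$ are normal subgroups of $M$ such that $\chi|_A$ is irreducible, $P\cap A=1$, $T\leq C_M(A)\cap\ker\chi$, and $|M:T|$ divides $|A|$. Then $P\in\Syl_p(T)$, and for every $Q\leq P$ the restriction of $\chi$ to $C_M(Q)$ is an irreducible character of $e_Q$.
\end{lemma}

\begin{proof}
Let $V$ be a $kM$-module obtained by reducing $\chi$ modulo $p$. If $R$ is a $p$-subgroup of $T$ and $a\in(kM)^R$, then
\begin{equation}\label{same}
a\text{ and }\Br_R(a)\text{ act identically on }V.
\end{equation}
Indeed, their difference is a linear combination of sums over $R$-conjugacy orbits of length divisible by $p$, and $R$ acts trivially on $V$.

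Taking $a=e$ and $R\in\Syl_p(T)$ gives $\Br_R(e)\neq0$, so $P$ contains a conjugate of $R$. On the other hand, $|P|$ divides $|M:A|$, which divides $|T|$. Thus $P\in\Syl_p(T)$.

For $Q\leq P$ we now have $A\leq C_M(Q)$, so $\chi|_{C_M(Q)}$ is irreducible. Its block $f_Q$ is $N_M(Q)$-stable and acts as the identity on $V$. If $Q\unlhd R\leq P$, then $\Br_R(f_Q)f_R$ acts as the identity on $V$ by \eqref{same}, so $(Q,f_Q)\unlhd(R,f_R)$. Hence $(1,e)\leq(Q,f_Q)\leq(P,f_P)$ for all $Q\leq P$. The maximal pairs $(P,e_P)$ and $(P,f_P)$ are conjugate under $N_M(P)$, which fixes $f_P$. So $e_P=f_P$, and therefore $e_Q=f_Q$.
\end{proof}

The second lemma produces the realising group.

\begin{lemma}\label{realise}
Let $\cF$ be a fusion system on $P$, and let $P\leq D\unlhd K$ be finite groups. Suppose that $\Aut_{\cF}(Q)=\Aut_K(Q)$ for every $\cF$-centric $Q$, and that $P\in\Syl_p(PC_D(P))$. Then there is a $p'$-subgroup $U\leq K$ such that $P\in\Syl_p(DU)$ and $\cF=\cF_P(DU)$.
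\end{lemma}

\begin{proof}
Put $N=N_K(P)$ and $C=PC_K(P)$. The group $N/C\cong\Out_{\cF}(P)$ has order prime to $p$, and $N_D(P)/PC_D(P)$ embeds in it. So $P$ is a Sylow $p$-subgroup of $N_D(P)$, and hence of $D$.

Let $R\in\Syl_p(C)$, so that also $R\in\Syl_p(N)$. The Schur--Zassenhaus Theorem gives $N_N(R)=UR$ for a $p'$-group $U$. The Frattini argument gives $K=DN$ and $N=N_N(R)C=UC$. Consequently
\[
K=DU\cdot C_K(P).
\]
Thus $\mathcal E:=\cF_P(K)$ equals $\cF_P(DU)$. It is a fusion system, since $P\in\Syl_p(DU)$.

Alperin's Fusion Theorem for $\cF$ gives $\cF\subseteq\mathcal E$. Every $\mathcal E$-centric subgroup is therefore $\cF$-centric, and the same theorem for $\mathcal E$ gives $\mathcal E\subseteq\cF$.
\end{proof}

\section{The Theorem of Cabanes and Serwene}\label{proof}

\subsection{Background}
We first list the results on reductive groups that we use. All algebraic subgroups are closed.

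A \textbf{component} of an $F$-stable connected group is a non-trivial $F$-stable connected semisimple normal subgroup whose simple factors form one $F$-orbit. Distinct components commute, since their commutator is an $F$-stable connected normal subgroup of both. For a connected semisimple group $\bS$ we have the isogenies $\bS_{\simc}\to\bS\to\bS_{\ad}$, and we identify $\bS_{\ad}$ with the group of inner automorphisms of $\bS$. By Lang's Theorem, $|\bS^F|=|\bS_{\ad}^F|$. A block is unipotent if it contains a unipotent character.

Let $\bL$ be connected reductive.
\begin{enumerate}
\item[(L1)] Let $f\colon\bL\to\bL'$ be a homomorphism of connected reductive groups which commutes with $F$, has central kernel, and has image containing $[\bL',\bL']$. Then $\psi\mapsto\psi\circ f$ is a bijection from the unipotent characters of $\bL'^F$ to those of $\bL^F$ \cite[Proposition 13.20]{DM}. The unipotent characters of a direct product are the products of those of the factors.
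\item[(L2)] The connected centraliser of a semisimple element of $\bL$ is reductive. In a simply connected semisimple group, centralisers of semisimple elements are connected \cite[\S8]{St}.
\item[(L3)] Suppose $p\nmid q$. Let $e$ be a unipotent block of $\bL^F$ and $z\in\bL^F$ a $p$-element with $C_{\bL}(z)^F=C^\circ_{\bL}(z)^F$. Then every block $f$ of this group with $\Br_{\langle z\rangle}(e)f\neq0$ is unipotent. This is \cite[Theorem 3.2]{BM}, combined with \cite[Theorem 9.12]{CE04}.
\item[(L4)] Suppose $p\geq5$, and let $\bY$ be a component of $\bL$. If $p\mid q$, then every non-principal block of $\bY_{\ad}^F$ has defect zero \cite{Hu}, \cite[Theorem 6.18]{CE04}. If $p\nmid q$ and $p$ divides $|Z(\bY_{\simc})^F|$, then all unipotent characters of $\bY_{\ad}^F$ lie in the principal block.
\end{enumerate}
In the last statement, $p\geq5$ forces $\bY_{\ad}^F\cong\mathrm{PGL}_n(\varepsilon q^m)$ with $\varepsilon=\pm1$ and $p\mid q^m-\varepsilon$. The assertion is then due to Fong and Srinivasan \cite{FS} for $\mathrm{GL}_n(\varepsilon q^m)$, and it passes to central quotients.

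Consider the map $\pi\colon\bL^F\to\bL_{\ad}^F=\prod_{\bY}\bY_{\ad}^F$, where $\bY$ runs over the components of $\bL$. Its image is a normal subgroup. By (L1), each unipotent character of $\bL^F$ is uniquely of the form $\chi=(\bigotimes_{\bY}\chi_{\bY})\circ\pi$ with all $\chi_{\bY}$ unipotent, and $\chi_{\bY}=1$ if and only if $\bY^F\leq\ker\chi$.

\begin{defi}
The \textbf{support} of $\chi$ is the product $\bS$ of the components $\bY$ of $\bL$ with $\chi_{\bY}\neq1$.
\end{defi}

Let $\kappa\colon\bL^F\to\bS_{\ad}^F$ be given by the conjugation action on $\bS$. Then
\begin{equation}\label{zeta}
\chi=\zeta\circ\kappa,\qquad\text{where }\zeta=\bigotimes_{\bY\leq\bS}\chi_{\bY}\in\Irr(\bS_{\ad}^F).
\end{equation}
By (L1), $\chi|_{\bS^F}$ is irreducible. The group $\ker\kappa=C_{\bL^F}(\bS)$ lies in $\ker\chi$, and its index in $\bL^F$ divides $|\bS_{\ad}^F|=|\bS^F|$.

\subsection{Proof of the Theorem}
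Keep the hypotheses of Theorem \ref{main} and put $\cF=\cF_{(P,e_P)}(H,\bG^F,b)$. Choose $Z\leq Z(P)$ maximal subject to the following conditions, which hold for $Z=1$:
\begin{equation}\label{choice}
\bL:=C^\circ_{\bG}(Z)\text{ is reductive},\qquad C_{\bG^F}(Z)=\bL^F,\qquad e_Z\text{ is unipotent}.
\end{equation}
By (B1), $P$ is a defect group of the block $e_Z$ of $\bL^F$. Choose a unipotent character $\chi$ of $e_Z$ whose support $\bS$ is minimal, and let $\zeta$ and $\kappa$ be as in \eqref{zeta}.

\begin{prop}\label{disjoint}
We have $P\cap\bS=1$.
\end{prop}

\begin{proof}
For a component $\bY\leq\bS$, the character $\chi_{\bY}$ is not in the principal block. Otherwise, replacing it by $1$ would give a second unipotent character in the same block of $\bL_{\ad}^F$. Both restrict irreducibly to the normal subgroup $\pi(\bL^F)$, so their restrictions lie in one block, and so do their inflations to $\bL^F$. This contradicts the minimality of $\bS$.

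Suppose that $p\mid q$. By (L4), $\zeta$ has defect zero, and hence so has $\chi|_{\bS^F}$. The group $P\cap\bS^F$ is a defect group of a block covered by $e_Z$ \cite[Theorem 9.26]{Na}, and the only such block is that of $\chi|_{\bS^F}$. So $P\cap\bS=1$.

Suppose that $p\nmid q$. By (L4), $Z(\bS_{\simc})^F$ is a $p'$-group. Thus $x\mapsto x^{-1}F(x)$ is bijective on the Sylow $p$-subgroup of $Z(\bS_{\simc})$, and hence on that of its quotient $Z(\bS)$. So $Z(\bS)^F$ is a $p'$-group too. If the normal subgroup $P\cap\bS$ of $P$ is non-trivial, it contains an element $z\neq1$ of $Z(P)$. Then $z\notin Z(\bS)$, so $z\notin Z$.

We claim that $C_{\bL}(z)^F=C^\circ_{\bL}(z)^F$. Let $g\in C_{\bL}(z)^F$ and let $\sigma\colon\bS_{\simc}\to\bS$ be the isogeny. As $\bL=C^\circ_{\bL}(\bS)\bS$, we can write $g=a\sigma(y)$ and $z=\sigma(x)$ with $a\in C^\circ_{\bL}(\bS)$ and $x,y\in\bS_{\simc}$. The commutator $w=[y,x]$ lies in $\ker\sigma\leq Z(\bS_{\simc})$. It is $F$-fixed, because $g$ and $z$ determine $y$ and $x$ modulo $Z(\bS_{\simc})$. It is a $p$-element, because $w^{|z|}=[y,x^{|z|}]=1$. Hence $w=1$. Now $x$ is semisimple, so (L2) shows that $g$ lies in the connected subgroup $C^\circ_{\bL}(\bS)\,\sigma(C_{\bS_{\simc}}(x))$ of $C_{\bL}(z)$. The claim follows.

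Since $C^\circ_{\bG}(Z\langle z\rangle)=C^\circ_{\bL}(z)$, the claim together with (L2) and (L3) shows that $Z\langle z\rangle$ satisfies \eqref{choice}. This contradicts the maximality of $Z$.
\end{proof}

We can now apply Lemma \ref{pairs} with $M=\bL^F$, $A=\bS^F$ and $T=C_{\bL^F}(\bS)$. In view of (B1), it gives
\begin{equation}\label{local}
P\in\Syl_p(T),\qquad\chi_Q:=\chi|_{C_{\bG^F}(Q)}\in\Irr(e_Q)\quad\text{for }Z\leq Q\leq P.
\end{equation}
The group $N_H(\bS)$ acts on $\bS_{\ad}^F$. Let $K$ be the stabiliser of $\zeta$ in $N_H(\bS)$.

\begin{prop}\label{normalisers}
For every $\cF$-centric subgroup $Q$ we have $N_K(Q)=N_H(Q,e_Q)$.
\end{prop}

\begin{proof}
Note that $Z\leq Q$, so \eqref{local} applies. Let $h\in N_K(Q)$. For $g\in C_{\bG^F}(Q)$ we have $\kappa({}^hg)={}^h\kappa(g)$. By \eqref{zeta}, $h$ fixes $\chi_Q$, and hence $e_Q$.

Conversely, let $h\in N_H(Q,e_Q)$. Since $Z(Q)\leq T\leq\ker\chi$, (B2) shows that $h$ fixes $\chi_Q$. Moreover, $h$ permutes the components of $C^\circ_{\bG}(Q)$, and $\bS\leq C^\circ_{\bG}(Q)\leq\bL$. The components $\bY$ of $\bS$ are components of $C^\circ_{\bG}(Q)$ with $\bY^F\not\leq\ker\chi_Q$. Any other component $\bY$ of $C^\circ_{\bG}(Q)$ commutes with $\bS$, so $\bY^F\leq T$ and $\bY^F\leq\ker\chi_Q$. Therefore $h$ normalises $\bS$. It fixes $\chi_Q|_{\bS^F}$, so $\zeta$ and ${}^h\zeta$ have the same pullback to $\bS^F$. By (L1), both are unipotent and hence equal. Thus $h\in K$.
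\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $D=C_{\bG^F}(\bS)$. Then $P\leq D\unlhd K$. As $C_D(P)$ centralises $Z$, we have $PC_D(P)\leq T$, so $P\in\Syl_p(PC_D(P))$ by \eqref{local}. By Proposition \ref{normalisers}, $\Aut_{\cF}(Q)=\Aut_K(Q)$ for all $\cF$-centric $Q$. Lemma \ref{realise} now gives the theorem with $H_0=DU$.
\end{proof}

\subsection{Remark}
We compare this argument with the earlier ones. Both Cabanes and Serwene start from the parametrisation of unipotent blocks by $e$-cuspidal pairs, and need descriptions of the defect groups and of the centralisers of all centric subgroups. Serwene takes the last of these from the proof of \cite[Theorem 7.11]{Ca}. Here the parametrisation and both descriptions are replaced by Proposition \ref{disjoint} and Lemma \ref{pairs}.

To obtain a realising group, Cabanes uses the control subgroup of \cite{CE92}, whose construction involves Tits' extended Weyl group. Serwene explains in \cite[Section 4.3]{Se} why this construction does not readily extend to overgroups. He instead passes to a central extension of a subquotient by a generalised Second Fong Reduction, and verifies the Sylow condition using further results of Cabanes and Enguehard. Lemma \ref{realise} replaces these steps and stays inside $H$.

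One can also deduce Serwene's theorem from Cabanes' Theorem and the result of Broto, M{\o}ller, Oliver and Ruiz \cite[Theorem A]{BMOR}, since the fusion system of $b$ is a normal subsystem of $\cF$ on the same $p$-group. That route requires all of Cabanes' proof and, in addition, the classification of finite simple groups.

\section{The Reduction Theorems}\label{reductions}

This section is independent of Theorem \ref{main}. The results are \cite[Theorems 1.5--1.7]{Se}, and the proofs adapt the usual ones for ordinary blocks, for which see \cite[Part IV]{AKO}. The first is the generalised form of Brauer's Third Main Theorem.

\begin{theorem}
Let $G\unlhd H$, let $b$ be the principal block of $kG$ and let $(P,e_P)$ be a maximal $(b,H)$-Brauer pair. Then $P\in\Syl_p(H)$, the block $e_P$ is principal, and $\cF_{(P,e_P)}(H,G,b)=\cF_P(H)$.
\end{theorem}

\begin{proof}
For a $p$-subgroup $Q\leq H$, let $f_Q$ be the principal block of $kC_G(Q)$. If $Q\unlhd R$, then $f_Q$ is $R$-stable, and the orbit count in \eqref{same} shows that $\Br_R(f_Q)$ has augmentation $1$. So $(Q,f_Q)\unlhd(R,f_R)$. The pairs $(Q,f_Q)$ thus form an $H$-stable set of $(b,H)$-Brauer pairs, ordered like the $p$-subgroups of $H$. This set contains a maximal pair, and hence all of them. The assertions follow.
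\end{proof}

For the First Fong Reduction we argue with Brauer pairs, so that no source algebras are needed.

\begin{theorem}
Let $N\leq G$ be normal subgroups of $H$, and let $b$ be an $H$-stable block of $kG$ covering a block $c$ of $kN$. Let $I$ be the stabiliser of $c$ in $H$, let $J=I\cap G$, and let $j=bc$ be the Fong correspondent of $b$ in $kJ$. Then $j$ is $I$-stable, and for each maximal $(j,I)$-Brauer pair $(P,f_P)$ there is a maximal $(b,H)$-Brauer pair $(P,e_P)$ with $\cF_{(P,e_P)}(H,G,b)=\cF_{(P,f_P)}(I,J,j)$.
\end{theorem}

\begin{proof}
The blocks of $kN$ covered by $b$ form one $G$-orbit, which is $H$-stable. So $b$ is the sum of the distinct $H$-conjugates of $j$, the group $I$ fixes $j$, and $j\cdot{}^hj=0$ for $h\notin I$.

Let $Q\leq P$. As $f_Q=f_Q\Br_Q(j)$, we have $f_Q\cdot{}^xf_Q=0$ for $x\in C_G(Q)\setminus J$. Hence $e_Q:=\Tr_{C_J(Q)}^{C_G(Q)}(f_Q)$ is a central idempotent of $kC_G(Q)$, and $f_Q\,kC_G(Q)f_Q=kC_J(Q)f_Q$. For a central idempotent $u$ of $kC_G(Q)e_Q$, it follows that $uf_Q$ is $0$ or $f_Q$, so that $u$ is $0$ or $e_Q$. Thus $e_Q$ is a block, and $e_1=b$. If $Q\unlhd R\leq P$, then $e_Q$ is $R$-stable and $\Br_R(e_Q)f_R=\Br_R(e_Qf_Q)f_R=f_R$. So $(Q,e_Q)\unlhd(R,e_R)$.

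If $R$ is a $p$-subgroup of $H$ with $\Br_R(b)\neq0$, then $R$ fixes some ${}^hj$ with $\Br_R({}^hj)\neq0$, so $R$ is conjugate into $P$. Hence $(P,e_P)$ is maximal.

An element of $I$ carrying $(Q,f_Q)$ to $(R,f_R)$ carries $(Q,e_Q)$ to $(R,e_R)$. Conversely, suppose ${}^h(Q,e_Q)=(R,e_R)$ with $h\in H$. Then ${}^hf_Q\cdot e_R\neq0$. After multiplying $h$ on the left by an element of $C_G(R)$, we have ${}^hf_Q\cdot f_R\neq0$. This forces ${}^hj\cdot j\neq0$, so $h\in I$ and ${}^hf_Q=f_R$.
\end{proof}

The proof of the Second Fong Reduction is a shortened form of the one in \cite{Se}. It does not need the assumption made there that $|H:M|$ is prime to $p$.

\begin{theorem}
Let $A\leq M$ be normal subgroups of $H$, let $c$ be an $H$-stable block of $kA$ of defect zero, and let $d$ be an $H$-stable block of $kM$ covering $c$, with maximal $(d,H)$-Brauer pair $(P,e_P)$. There is a central extension $\widetilde H$ of $H/A$ by a $p'$-group with the following property. The preimage $\widetilde M$ of $M/A$ has an $\widetilde H$-stable block $\tilde d$ with a maximal $(\tilde d,\widetilde H)$-Brauer pair $(\widetilde P,\tilde e_P)$ such that $\cF_{(P,e_P)}(H,M,d)\cong\cF_{(\widetilde P,\tilde e_P)}(\widetilde H,\widetilde M,\tilde d)$.
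\end{theorem}

\begin{proof}
As $\Sigma=kAc$ is a matrix algebra, $kHc$ is the tensor product of $\Sigma$ and its centraliser, which is a twisted group algebra of $H/A$. We may write the latter as $k\widetilde H\epsilon$, where $\widetilde H$ is a central extension of $H/A$ by a $p'$-group $W$ and $\epsilon$ is a primitive idempotent of $kW$. For $h\in H$ we have $hc=s\otimes\tilde h\epsilon$, with $s\in\Sigma^\times$ and $\tilde h$ lifting $hA$. So $kMc=\Sigma\otimes k\widetilde M\epsilon$ as $H$-algebras, and $d=c\otimes\tilde d$ for an $\widetilde H$-stable block $\tilde d$.

Call a $p$-subgroup $Q\leq H$ admissible if $\Br_Q(c)\neq0$, and let $\widetilde Q$ be the Sylow $p$-subgroup of the preimage of $QA/A$. If $E/A$ is a $p$-subgroup of $H/A$, then $c$ is a block of $kE$ whose defect groups are complements to $A$ \cite[Chapter 9]{Na}. These are the admissible $Q$ with $QA=E$. They are $A$-conjugate, and every admissible subgroup of $E$ lies in one of them. In particular, $Q\cong\widetilde Q$ for admissible $Q$.

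Brauer quotients commute with tensor products of permutation algebras, and for admissible $Q$ the Brauer quotient $\Sigma(Q)$ is a matrix algebra \cite[\S28]{Th}. We obtain
\[
kC_M(Q)\Br_Q(c)\cong\Sigma(Q)\otimes kC_{\widetilde M}(\widetilde Q)\epsilon,
\]
and $f\mapsto\Br_Q(c\otimes f)$ is a bijection from the blocks of the last factor to those of the left-hand side. This formula commutes with conjugation by $H$ and with Brauer homomorphisms. So it matches the Brauer pairs on $\widetilde Q$ with those on $Q$, respecting inclusions.

Since $d=dc$, the group $P$ is admissible. The pair $(\widetilde P,\tilde e_P)$ matching $(P,e_P)$ is maximal, because any $p$-subgroup properly containing $\widetilde P$ is $\widetilde R$ for some admissible $R>P$. Finally, let $Q,R\leq P$. An element of $H$ carrying $Q$ to $R$ yields an element of $\widetilde H$ carrying $\widetilde Q$ to $\widetilde R$. Conversely, if $\tilde h$ carries $\widetilde Q$ to $\widetilde R$, then ${}^hQ$ and $R$ are $A$-conjugate, so $h$ can be chosen in its coset with ${}^hQ=R$. Hence $P\cong\widetilde P$ identifies the two fusion systems.
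\end{proof}

\begin{thebibliography}{99}

\bibitem{AKO} M. Aschbacher, R. Kessar and B. Oliver, \emph{Fusion Systems in Algebra and Topology}, London Math. Soc. Lecture Note Ser. 391, Cambridge Univ. Press, 2011.

\bibitem{BMOR} C. Broto, J. M. M{\o}ller, B. Oliver and A. Ruiz, \emph{Realizability and tameness of fusion systems}, Proc. London Math. Soc. 127 (2023); arXiv:2102.08278.

\bibitem{BM} M. Brou\'e and J. Michel, \emph{Blocs et s\'eries de Lusztig dans un groupe r\'eductif fini}, J. Reine Angew. Math. 395 (1989), 56--67.

\bibitem{BP} M. Brou\'e and L. Puig, \emph{Characters and local structure in $G$-algebras}, J. Algebra 63 (1980), 306--317.

\bibitem{Ca} M. Cabanes, \emph{Local methods for blocks of finite simple groups}, in: Local Representation Theory and Simple Groups, Eur. Math. Soc., 2018; arXiv:1712.08913.

\bibitem{CE92} M. Cabanes and M. Enguehard, \emph{On fusion in unipotent blocks}, Bull. London Math. Soc. 24 (1992).

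\bibitem{CE94} M. Cabanes and M. Enguehard, \emph{On unipotent blocks and their ordinary characters}, Invent. Math. 117 (1994), 149--164.

\bibitem{CE04} M. Cabanes and M. Enguehard, \emph{Representation Theory of Finite Reductive Groups}, New Math. Monogr. 1, Cambridge Univ. Press, 2004.

\bibitem{DM} F. Digne and J. Michel, \emph{Representations of Finite Groups of Lie Type}, London Math. Soc. Student Texts 21, Cambridge Univ. Press, 1991.

\bibitem{FS} P. Fong and B. Srinivasan, \emph{The blocks of finite general linear and unitary groups}, Invent. Math. 69 (1982), 109--153.

\bibitem{Hu} J. E. Humphreys, \emph{Defect groups for finite groups of Lie type}, Math. Z. 119 (1971), 149--152.

\bibitem{KS} R. Kessar and R. Stancu, \emph{A reduction theorem for fusion systems of blocks}, J. Algebra 319 (2008), 806--823.

\bibitem{LL} J. Liao and Y. Liu, \emph{Block-exoticity of reduction simple fusion systems on $S(n,p)$}, arXiv:2607.10264.

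\bibitem{Li} M. Linckelmann, \emph{The Block Theory of Finite Group Algebras, Volume II}, Cambridge Univ. Press, 2018.

\bibitem{Na} G. Navarro, \emph{Characters and Blocks of Finite Groups}, London Math. Soc. Lecture Note Ser. 250, Cambridge Univ. Press, 1998.

\bibitem{Se} P. Serwene, \emph{Reduction theorems for generalised block fusion systems}, arXiv:2201.04930.

\bibitem{St} R. Steinberg, \emph{Endomorphisms of linear algebraic groups}, Mem. Amer. Math. Soc. 80 (1968).

\bibitem{Th} J. Th\'evenaz, \emph{$G$-Algebras and Modular Representation Theory}, Oxford Univ. Press, 1995.

\end{thebibliography}

\end{document}
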